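\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\tpi}{2\pi i}
\newcommand{\Sh}{\widehat{\Sigma}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\begin{document}
\title{The Szeg\"o Kernel on a Riemann Surface\\ Sewn along Rough Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a compact Riemann surface obtained by identifying any number of boundary circles in pairs by homeomorphisms that preserve null sets. We construct a sewing series from Szeg\"o kernel data on the pieces. We prove that it converges to the Szeg\"o kernel of the sewn surface if and only if every bounded holomorphic function on the pieces whose boundary values respect the sewing is constant. For seams that are locally rectifiable outside a closed set of harmonic measure zero, this says that the set has zero analytic capacity. For the two sewing schemes of Tuite and Zuevsky, the series converges geometrically on the whole sewing domain, for all multipliers for which the sewn kernel exists.
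\end{abstract}

\section{Introduction}
In this paper we determine how far the sewing formula for the Szeg\"o kernel can be extended. Following the work of Yamada \cite{Y} and Mason and Tuite \cite{MT} on abelian differentials, Tuite and Zuevsky \cite[Theorems 3.6, 4.6]{TZ1} expressed the Szeg\"o kernel $S$ on a surface sewn by $z_1z_2=\epsilon$ or $z_1z_2=\rho$ in the form
\begin{equation}\label{TZ}
S(x,y)=S^c(x,y)+h(x)\,\Xi\,(I-F\Xi)^{-1}\,\bar h^T(y).
\end{equation}
Here $S^c$ is a lower genus kernel, $F,h,\bar h$ are its moments and $\Xi$ describes the sewing. The formula is applied to free fermions in \cite{TZ2}. It is restricted to these two sewing maps and to multipliers for which the lower genus kernel exists. In addition, the Neumann series used to define the inverse can diverge inside the sewing domain (Subsection~\ref{tori}).

Much more general sewing maps occur in conformal field theory \cite{RS}. Hardy spaces of half-order differentials are sewn along smooth boundaries in \cite{Te}. In genus zero, David's theorem on the Cauchy integral \cite{Da} extends the theory to Ahlfors regular curves \cite{KSS}, \cite{MW}. These results depend on the $L^2$ boundedness of the Cauchy integral on the seam. In another direction, $S$ is given by a Poincar\'e series for $2^g$ spin structures on a Schottky surface of critical exponent less than $\half$ \cite{Z}. We allow every genus, all multipliers for which $S$ exists, and every sewing map under which square integrable half-order differentials transform unitarily. The seams may have infinite length. Within this class we find the exact condition for our sewing series to converge to $S$.

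\medskip
Section~\ref{review} reviews the Szeg\"o kernel and describes the Hardy space $H$ of the pieces in terms of lower genus data. In Section~\ref{scheme} we introduce the \emph{$\sigma$-formalism}, in which the boundary circles are identified by an absolutely continuous involution $\sigma$. The sewing series is
\begin{equation}\label{series}
\sum_{n\ge0}(P\Pi_+)^nS_0(\cdot,y),\qquad S_0=(I-P)S^c,
\end{equation}
where $P$ and $\Pi_+$ are the orthogonal projections onto $H$ and onto the boundary values that respect the sewing. It comes from von Neumann's method of alternating projections \cite{vN}.

\medskip
In Section~\ref{disks} we sew two disks. The main step is Proposition~\ref{ratio}, which produces from the Abel means of \eqref{series} a bounded holomorphic function with a uniformly small jump across the seam. It is modelled on Garabedian's expression for the Ahlfors function as a quotient of two kernels \cite{Ga}. Related ideas appear in Murai's work on the Cauchy transform and analytic capacity \cite{Mu}, and in the use of zero-free solutions of real-linear equations by Astala and P\"aiv\"arinta \cite{AP}.

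\medskip
Section~\ref{general} contains the main result, Theorem~\ref{main}: \emph{the series \eqref{series} converges to $S$ if and only if every bounded holomorphic function on the pieces with $\sigma$-invariant boundary values is constant.} When this holds we estimate the error. When it does not, even Abel summation fails to give $S$.

\medskip
Section~\ref{examples} gives examples. For analytic $\sigma$ the convergence is geometric, and in the $\epsilon$- and $\rho$-formalisms we recover \eqref{TZ}. Corollary~\ref{capacity} translates the criterion into analytic capacity. The formula holds for all rectifiable seams and for many seams of infinite length, but it fails for some bi-Lipschitz sewing maps. We do not determine the behaviour of the series when it fails to give $S$.

\section{The Szeg\"o Kernel and the Hardy Space}\label{review}
\subsection{Compact Surfaces}
A \emph{half-form bundle} $L$ on a Riemann surface is a square root of the canonical bundle $\mathcal K$ tensored with a flat unitary line bundle. Locally its sections are $f(z)dz^{\half}$, where the frame $dz^{\half}$ is defined up to a constant of modulus one. We write $\wt L=\mathcal K\otimes L^{-1}$ and mark all objects attached to $\wt L$ with a tilde. The product of a section of $L$ and a section of $\wt L$ is a 1-form.

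On a compact connected surface of genus $g$, such bundles are labelled by multipliers $\theta,\phi\in U(1)^g$, or equivalently by real characteristics $\alpha,\beta$. The spaces $H^0(L)$ and $H^0(\wt L)$ vanish exactly when $\vartheta\left[{\alpha\atop\beta}\right](0|\Omega)\ne0$. In that case the Szeg\"o kernel is the unique section $S(x,y)$ of $L\boxtimes\wt L$ which is holomorphic apart from a simple pole
\[
S(x,y)\sim\frac{dx^{\half}dy^{\half}}{x-y}
\]
on the diagonal, and $\wt S(x,y)=-S(y,x)$ \cite{F}. The same definition applies to any line bundle with $H^0=H^1=0$.

\subsection{Bordered Surfaces}
Let $\Sigma^c$ be a compact Riemann surface, not necessarily connected. Choose finitely many disjoint closed coordinate disks $|z_a|\le1$, at least one in each component, with $z_a$ defined on a slightly larger disk. Removing the open disks gives a bordered surface $\Sh$ with interior $X$ and boundary $C=\bigcup_aC_a$. Let $L$ be a half-form bundle on a neighborhood of $\Sh$.

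Near $C_a$ put $z_a=e^{-it}$, so that $\Sh$ corresponds to $\mathrm{Im}\,t\ge0$, and choose a frame $dt^{\half}$. A section is then $f_a(t)dt^{\half}$, where $f_a(t+2\pi)=\chi_af_a(t)$ for some $\chi_a\in U(1)$. We use the dual frames for $\wt L$. Let $\HH$ be the Hilbert space of square integrable sections over $C$, with
\[
\|f\|^2=\sum_a\int_0^{2\pi}|f_a|^2dt,\qquad
\oint f\wt f=\sum_a\int_0^{2\pi}f_a\wt f_a\,dt .
\]
Complex conjugation of the components interchanges $\HH$ and $\wt\HH$.

The Hardy space $H\subset\HH$ consists of the holomorphic sections over $X$ whose Laurent coefficients at each $C_a$ are square summable. We use the standard boundary properties of Hardy classes \cite{Du}. In particular, the residue theorem applies to 1-forms of class $H^1$ near $C$, such as products of two Hardy sections and a bounded holomorphic function.

Extend $L$ over the disks to a holomorphic line bundle $L^c$ with $H^0=H^1=0$. This is always possible: every line bundle on a non-compact Riemann surface is trivial, so any line bundle on $\Sigma^c$ is an extension of $L$. Let $S^c$ be the Szeg\"o kernel of $L^c$, taken to be zero between different components. Choose frames $e_a$ of $L^c$ on the closed disks, and dual frames with $e_a\wt e_a=dz_a$. As in \cite{TZ1}, define moments by the following expansions in these frames:
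\[
S^c(x,y)=
\begin{cases}
\sum_{l\ge1}h_b(l,x)y^{l-1},& x\in X,\ y\mbox{ in disk }b,\\[2pt]
\sum_{k\ge1}x^{k-1}\bar h_a(k,y),& x\mbox{ in disk }a,\ y\in X,\\[2pt]
\frac{\delta_{ab}}{x-y}+\sum_{k,l\ge1}F_{ab}(k,l)x^{k-1}y^{l-1},& x,y\mbox{ in disks }a,b.
\end{cases}
\]
The bar on $\bar h$ is part of the name. All the moments decay geometrically in $k,l$. We abbreviate $\sum_{k\ge1}(c_a(k)z_a^{-k}+d_a(k)z_a^{k-1})e_a\in\HH$ by $(c,d)$. Thus $S^c(\cdot,y)=(0,\bar h^T(y))$ on $C$ for $y\in X$.

\begin{lemma}\label{hardy}
$H=\{hc:c\in\ell^2\}=\{(c,Fc):c\in\ell^2\}$, and $H^\perp=\{\bar v:v\in\wt H\}$.
\end{lemma}
\begin{proof}
The section $hc$ lies in $H$ and has coefficients $(c,Fc)$. If $f=(c,d)\in H$, then $f-hc$ extends over the disks and so vanishes. Hence $H$ is closed and $\HH=H\oplus\{(0,d)\}$ is a topological direct sum. The same holds for $\wt\HH$.

By Cauchy's theorem, $\wt H$ annihilates $H$ under $\oint$. An element $(0,\wt d)$ annihilates every $(0,d)$, so it vanishes if it also annihilates $H$. Thus the annihilator of $H$ is exactly $\wt H$.
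\end{proof}

Regarding $h$ as an operator $\ell^2\to\HH$, the orthogonal projection onto $H$ is $P=h(h^*h)^{-1}h^*$. For $y\in X$ define
\[
S_0(\cdot,y)=S^c(\cdot,y)-PS^c(\cdot,y).
\]
This is the Garabedian kernel of $\Sh$. It is determined by its pole and by the orthogonality of its boundary values to $H$, so it does not depend on $L^c$. Values of sections at points of $X$ are understood in fixed local frames.

\section{The $\sigma$-Formalism}\label{scheme}
\subsection{The Sewing Scheme}\label{sewing}
Suppose that the circles are arranged in pairs $\{a,\bar a\}$ with $\chi_{\bar a}=\chi_a^{-1}$. Let $\sigma_a:\mathbb R\to\mathbb R$ be decreasing, locally absolutely continuous homeomorphisms with
\[
\sigma_a(t+2\pi)=\sigma_a(t)-2\pi,\qquad\sigma_{\bar a}=\sigma_a^{-1}.
\]
They define an involution $\sigma$ of $C$ which preserves null sets. We assume that $\Sigma=\Sh/\sigma$ is connected and is equipped with a complex structure inducing the given one on $X$. Such a structure exists, for example, if $\sigma$ is quasisymmetric \cite{RS}. We do not assume that it is unique. Let $g$ be the genus of $\Sigma$. The image $\Gamma$ of $C$ is a union of disjoint Jordan curves, the \emph{seams}.

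Half-order differentials transform by
\begin{equation}\label{U}
(Uf)_a=|\sigma_a'|^{\half}f_{\bar a}\circ\sigma_a,\qquad
(\wt U\wt f)_a=-|\sigma_a'|^{\half}\wt f_{\bar a}\circ\sigma_a .
\end{equation}
Constant phases have been absorbed into the frames $dt^{\half}$, and the sign ensures that $f\wt f$ transforms as a 1-form. Absolute continuity is exactly the condition for $U$ to be unitary. Since $U^2=I$, the operators $\Pi_\pm=\half(I\pm U)$ are orthogonal projections. We write $f_\pm=\Pi_\pm f$, and define $\wt f_\pm$ similarly using $\wt U$.

A function $u$ on $C$ is \emph{invariant} if $u\circ\sigma=u$ almost everywhere. We say that the sewing is \emph{Liouville} if every bounded holomorphic function on $X$ with invariant boundary values is constant.

\medskip
Consider one seam and label its two sides $1,2$. A neighborhood of the seam consists of two collars $0\le\mathrm{Im}\,t<r$. Extend each collar to the closed unit disk in the variable $\zeta=e^{it}$, with center $o_a$. This gives a Riemann sphere sewn from two disks, which we call the \emph{model sphere} of the seam. It has a coordinate $w=e^{iW}$ with
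\begin{equation}\label{W}
W_1=t+p_1,\qquad W_2=-t+p_2,\qquad W_1(t)=W_2(\sigma_1(t))\quad(t\in\mathbb R),
\end{equation}
where $p_a$ is holomorphic in $\zeta$ and continuous on the closed disk, and $p_2(o_2)=0$.

Let $J=1$ on side 1 and $J=-1$ on side 2. Let $(JW')^{\half}$ denote the branch equal to $1$ at each center. We extend $L$ across the seam by declaring
\begin{equation}\label{frame}
dW^{\half}=(JW')^{\half}dt^{\half}
\end{equation}
to be a local holomorphic frame. The dual frame is $J(JW')^{\half}dt^{\half}$. Doing this at every seam gives a half-form bundle $L_\sigma$ on $\Sigma$. Every half-form bundle on $\Sigma$ arises in this way, by restriction to $X$ and a suitable choice of the frames $dt^{\half}$.

We call $\sigma$ \emph{analytic} if each $\sigma_a$ is real analytic. In that case $L_\sigma$ is the bundle glued by $Uf=f$. Indeed, \eqref{W} shows that \eqref{frame} is preserved by \eqref{U} up to sign. The sign is constant along the linear deformation of $\sigma_1(t)$ to $-t$, where it is $+1$.

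From now on we assume that $L_\sigma$ has a Szeg\"o kernel $S$.

\begin{lemma}\label{local}
If the sewing of $\Sigma$ is Liouville, then so is the sewing of each model sphere.
\end{lemma}
\begin{proof}
Let $\psi$ be bounded, holomorphic and invariant on the two disks. Let $\eta$ be a smooth function on $\Sigma$, supported in the two collars and equal to $1$ near the seam. Since $\dim H^1(\Sigma,\mathcal O)=g$, there is a non-constant polynomial $q$ such that $q(\psi)\bar\partial\eta=\bar\partial u$ for a smooth function $u$ on $\Sigma$. Then $\eta q(\psi)-u$ is bounded, holomorphic on $X$ and invariant, and hence constant. Therefore $q(\psi)$ extends holomorphically to the model sphere and is constant. It follows that $\psi$ is constant on each disk, and the two constants agree.
\end{proof}

\subsection{The Sewing Series}
Let $R=P\Pi_+$. For $0<\delta<1$ we denote the partial sums and the Abel means of \eqref{series} by
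\begin{equation}\label{sums}
S_n(\cdot,y)=\sum_{k=0}^nR^kS_0(\cdot,y),\qquad
f_y=\sum_{k\ge0}(1-\delta^2)^kR^kS_0(\cdot,y).
\end{equation}
The dependence of $f_y$ on $\delta$ is suppressed. The terms with $k\ge1$ lie in $H$. By Lemma~\ref{hardy}, each has the form $h(x)M_k\bar h^T(y)$ for a matrix $M_k$ determined by $F$, the frames $e_a$ and $\sigma$. The complex structure along the seams is not used.

On $\HH$, and likewise on $\wt\HH$, define
\[
\Lambda=\delta\Pi_++\delta^{-1}\Pi_-,\qquad
\|f\|_\delta^2=\langle f,\Lambda f\rangle=\delta\|f_+\|^2+\delta^{-1}\|f_-\|^2 .
\]

\begin{lemma}\label{pairing}
For $f\in\HH$, $\wt f\in\wt\HH$ and $u\in L^\infty(C)$,
\begin{equation}\label{bound}
\Big|\oint uf\wt f\,\Big|\le\Big(\|u\|_\infty+\frac{\|u-u\circ\sigma\|_\infty}{2\delta}\Big)\|f\|_\delta\|\wt f\|_\delta .
\end{equation}
If $u$ is invariant, then
\begin{equation}\label{conserve}
\oint u\,(\Lambda f)(\Lambda\wt f)=\oint uf\wt f .
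\end{equation}
\end{lemma}
\begin{proof}
A change of variable gives $\oint(u\circ\sigma)(Uf)(\wt U\wt f)=-\oint uf\wt f$. With $u_\pm=\half(u\pm u\circ\sigma)$ it follows that
\[
\oint uf\wt f=\oint u_+(f_+\wt f_-+f_-\wt f_+)+\oint u_-(f_+\wt f_++f_-\wt f_-).
\]
This gives \eqref{conserve}, and the Cauchy--Schwarz inequality gives \eqref{bound}.
\end{proof}

\begin{proposition}\label{partner}
The Abel mean $f_y$ minimizes $\|\cdot\|_\delta$ on $S_0(\cdot,y)+H$. The section $v_y=\overline{\Lambda f_y}$ lies in $\wt H$, and $\frac{i}{2\pi}v_y$ is the reproducing kernel of $(\wt H,\|\cdot\|_\delta)$ at $y$. Furthermore
\begin{equation}\label{energy}
\|f_y\|_\delta^2=\|v_y\|_\delta^2=\tpi\,v_y(y),\qquad \wt f_x(y)=-f_y(x)\quad(x\ne y),
\end{equation}
and $f_y\wt f_y$ has no residue at $y$.
\end{proposition}
\begin{proof}
Applying $P$ to $f_y=S_0(\cdot,y)+(1-\delta^2)Rf_y$ gives $P\Lambda f_y=0$. This is the minimizing property, and $v_y\in\wt H$ by Lemma~\ref{hardy}.

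Because of the sign in \eqref{U}, conjugation interchanges the $+$ and $-$ components. Hence $\Lambda v_y=\overline{f_y}$ and $\|v_y\|_\delta=\|f_y\|_\delta$. For $v\in\wt H$ we find
\[
\langle v,\Lambda v_y\rangle=\oint f_yv=\tpi\,v(y).
\]
Finally, \eqref{conserve} shows that $\oint f_y\wt f_x$ is the conjugate of $\oint v_y\wt v_x=0$. The residue theorem gives the last two claims, for $x\ne y$ and $x=y$ respectively.
\end{proof}

\begin{lemma}\label{partial}
For $n\ge2$ and $\delta=n^{-\half}$ we have $\|S_n(\cdot,y)\|_\delta\le5\|f_y\|_\delta$.
\end{lemma}
\begin{proof}
Let $A=\Pi_-|_H$, so that $A^*=P\Pi_-$ and $R=I-A^*A$ on $H$. Write $f=f_y$. Since $S_{n+1}=(I-P\Pi_-)S_n$ and $S_0=f-Pf$, we have
\[
S_n=f-\sum_{k<n}R^kA^*f_--R^nPf,\qquad
\Pi_-S_n=(I-AA^*)^nf_--AR^nPf .
\]
The spectral theorem gives $\|\sum_{k<n}R^kA^*\|\le n^{\half}$ and $\|AR^n\|\le n^{-\half}$. Therefore
\[
\|S_n\|_\delta\le\delta^{\half}\|S_n\|+\delta^{-\half}\|\Pi_-S_n\|
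\le3\delta^{\half}\|f\|+2\delta^{-\half}\|f_-\|\le5\|f\|_\delta .
\]
\end{proof}

\section{The Szeg\"o Kernel on Two Sewn Disks}\label{disks}
Throughout this section we work on one model sphere with $L=\mathcal K^{\half}$. Thus $\chi_1=\chi_2=-1$, and both $H$ and $\wt H$ are spanned by the functions $\zeta^{k-\half}$, $k\ge1$, on the two circles. Since $UJ=-JU$, multiplication by $J$ is an isometry $\HH\to\wt\HH$ for $\|\cdot\|_\delta$.

Let $k_0$ equal $0$ on the first disk and $\zeta^{-\half}$ on the second. It is a constant multiple of $S_0(\cdot,o_2)$. Put
\begin{equation}\label{f0}
f^\circ=\sum_{n\ge0}(1-\delta^2)^nR^nk_0,\qquad v=\overline{\Lambda f^\circ}\in H,\qquad\kappa(\delta)=\|f^\circ\|_\delta^2 .
\end{equation}
We compare $\kappa$ with
\begin{equation}\label{gamma}
\gamma(\delta)=\sup\Big\{\Big|\frac{d\psi}{d\zeta}(o_2)\Big|\ :\ |\psi|\le1,\ \|\psi-\psi\circ\sigma\|_\infty\le\delta\Big\},
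\end{equation}
where $\psi$ is holomorphic on the two open disks. The function $\gamma$ is non-decreasing and $\gamma(4\delta)\le4\gamma(\delta)$. If the model sphere is Liouville, then
\begin{equation}\label{gamma0}
\gamma(\delta)\to0\quad\mbox{as }\delta\to0 .
\end{equation}
Indeed, composition with $\sigma$ is weak-$*$ continuous on $L^\infty(C)$, so any weak-$*$ limit of admissible functions as $\delta\to0$ is invariant, and hence constant.

We approximate $\sigma$ by analytic sewings $\sigma^{(j)}$, obtained from the Poisson means of $\sigma_1(t)+t$. Then $\sigma_1^{(j)}\to\sigma_1$ uniformly, and the derivatives converge in $L^1$. Testing on continuous functions shows that the corresponding unitary pull-back operators converge strongly to a unitary limit. So do their inverses, and hence $U^{(j)}\to U$ strongly. For fixed $\delta$, the sections $f^\circ$ and $v$ for $\sigma^{(j)}$ therefore converge in $\HH$ to those for $\sigma$.

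\subsection{A Bounded Function with a Small Jump}
\begin{proposition}\label{ratio}
The function $\psi=Jv/f^\circ$ is holomorphic on both disks, with $|\psi|\le1$ and $\|\psi-\psi\circ\sigma\|_\infty\le4\delta$. Furthermore
\begin{equation}\label{compare}
\gamma(\delta)\le\kappa(\delta)\le8\pi\gamma(\delta).
\end{equation}
\end{proposition}
\begin{proof}
Write $f=f^\circ$, and let $s=2\delta/(1+\delta^2)$ and $\lambda=(1-\delta^2)/(1+\delta^2)$. Then $s^2+\lambda^2=1$ and $s\Lambda=I-\lambda U$. Since $U$ is an involution commuting with conjugation, we find
\begin{equation}\label{system}
\lambda Uf=f-s\bar v,\qquad\lambda Uv=s\bar f-v .
\end{equation}
In particular,
\begin{equation}\label{hyp}
|Uf|^2-|Uv|^2=|f|^2-|v|^2 .
\end{equation}

Suppose first that $\sigma$ is analytic. Then $Uf$ extends holomorphically to a strip below the real axis, so its Fourier coefficients of positive frequency decay geometrically. Hence $f=k_0+\lambda PUf$ is analytic across the circles, and so is $v$ by \eqref{system}.

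For a constant $\mu$ with $|\mu|=1$ let $u=\mu f+\bar\mu Jv$. Then \eqref{system} gives
\[
\lambda Uu=u-sJ\bar u .
\]
Since $u_2$ has a pole, this shows that neither $u_1$ nor $u_2$ vanishes identically. The quotient $q=(Uu)_1/u_1$ is meromorphic near the circle and satisfies $|\lambda q-1|=s<1$ on it. It therefore has no zeros or poles there and has winding number zero.

Let $Z_1$ and $Z_2$ be the numbers of zeros of $\zeta^{-\half}u_1$ and $\zeta^{\half}u_2$ in the closed disks, with boundary zeros counted with weight $\half$. Since $\sigma$ reverses orientation, the argument principle with principal values shows that the winding number of $q$ is
\[
-\Big(Z_2-\half\Big)-\Big(Z_1+\half\Big)=-Z_1-Z_2 .
\]
Thus $Z_1=Z_2=0$ for every $\mu$. Consequently the sections $f$ and $v$ have different moduli at every point of the two closed disks. Near $o_2$ we have $|v|<|f|$, so this holds on the second disk. By \eqref{hyp} it holds on the first circle, and hence on the first disk.

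For general $\sigma$, approximation gives $|v|\le|f|$ on the open disks. If $f$ vanished identically on the first disk, then so would $v$, and \eqref{system} would give $f_2=0$, which is false. Hence $\psi$ is well defined, holomorphic and bounded by $1$. From \eqref{system}, almost everywhere on $C$,
\[
|\psi\circ\sigma-\psi|=\Big|\frac{v-s\bar f}{f-s\bar v}-\frac vf\Big|
=\frac{s(|f|^2-|v|^2)}{|f|\,|f-s\bar v|}\le\frac{s(1-|\psi|^2)}{1-s|\psi|}\le2s\le4\delta .
\]

If $v=v_0\zeta^{\half}+\ldots$ on the second disk, then $\kappa=\oint fv=2\pi v_0$ and $\psi=-v_0\zeta+\ldots$ there. Therefore $\kappa(\delta)\le2\pi\gamma(4\delta)\le8\pi\gamma(\delta)$. Conversely, for any $\psi_0$ admissible in \eqref{gamma}, the bound \eqref{bound} gives
\[
2\pi\Big|\frac{d\psi_0}{d\zeta}(o_2)\Big|=\Big|\oint(\psi_0-\psi_0(o_2))f\cdot Jf\Big|\le\frac52\kappa(\delta),
\]
so that $\gamma\le\kappa$.
\end{proof}

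\subsection{The Limit of the Abel Means}
The half-order differential on the model sphere with the same pole as $k_0$ is $b\,dt^{\half}$, where
\[
b=e^{iW/2}(JW')^{\half},\qquad iJb^2dt=dw .
\]
It need not have square integrable boundary values. The quotient $m_\delta=f^\circ/b$ is holomorphic on both open disks and $m_\delta(o_2)=1$. We will show that $m_\delta\to1$. The next lemma is needed to fix the sign on the first disk.

\begin{lemma}\label{approx}
If the model sphere is Liouville, then $p_1^{(j)}(o_1)\to p_1(o_1)$, and $|w^{(j)}|$ has a positive lower bound on $C$ independent of $j$.
\end{lemma}
\begin{proof}
By Koebe's one-quarter theorem and the area theorem, the functions $w^{(j)}_1$ and $w_2^{(j)}-\zeta^{-1}$ are uniformly bounded and have uniformly bounded Dirichlet integrals. Hence $w^{(j)}$ is precompact in $L^2(C)$. Let $w^*$ be a limit point. Multiplication by $w^{(j)}$ commutes with $U^{(j)}$, and taking strong limits shows that $w^*$ is invariant. Then $w^*-w$ is bounded, holomorphic and invariant, and it vanishes at $o_1$. Thus $w^{(j)}\to w$.

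In particular, the derivatives of $w_1^{(j)}$ at $o_1$ are bounded away from zero, and Koebe's theorem gives the lower bound on $C$. By the minimum principle, the functions $e^{ip_a^{(j)}}$ are uniformly bounded away from zero. Hence the $p_a^{(j)}$ also have uniformly bounded Dirichlet integrals. It follows that $p_2^{(j)}\to p_2$ and $p_1^{(j)}-2\pi n_j\to p_1$ in $L^2$, for some integers $n_j$.

The pull-back operators converge strongly and $\sigma_1'\ne0$ almost everywhere, so $p_2^{(j)}\circ\sigma_1^{(j)}\to p_2\circ\sigma_1$ in measure. Comparing \eqref{W} for $\sigma^{(j)}$ and for $\sigma$ gives $n_j\to0$.
\end{proof}

\begin{proposition}\label{multiplier}
If the model sphere is Liouville, then $m_\delta=1+O(\gamma(\delta))$ as $\delta\to0$, uniformly on compact subsets of the two open disks.
\end{proposition}
\begin{proof}
The form $m_\delta^2dw=iJ(f^\circ)^2dt$ is of class $H^1$ near $C$. For $x\ne o_2$, the residue theorem and \eqref{bound} give
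\begin{equation}\label{square}
|m_\delta(x)^2-1|=\Big|\frac1{\tpi}\oint\frac{m_\delta^2\,dw}{w-w(x)}\Big|
\le\frac{\kappa(\delta)}{2\pi\,\mathrm{dist}(w(x),w(C))}.
\end{equation}
By \eqref{gamma0} and \eqref{compare}, it remains to prove that $\mathrm{Re}\,m_\delta(o_1)\ge0$ for small $\delta$.

For the analytic sewing $\sigma^{(j)}$, the section $b^{(j)}$ lies in $k_0+H$ and is fixed by $U^{(j)}$. The minimizing property gives $\kappa^{(j)}(\delta)\le\|b^{(j)}\|_\delta^2=\delta\|b^{(j)}\|^2$. Repeating \eqref{square} with the form $m_\delta dw=iJf^\circ b\,dt$ for this sewing, we see that $m^{(j)}_\delta(o_1)\to1$ as $\delta\to0$ with $j$ fixed.

Now fix a small $\delta$. By \eqref{compare} and the monotonicity of $\gamma^{(j)}$,
\[
\sup_{0<\delta'\le\delta}\kappa^{(j)}(\delta')\le8\pi\kappa^{(j)}(\delta)\longrightarrow8\pi\kappa(\delta)\qquad(j\to\infty).
\]
If $\delta$ is small enough, then \eqref{square} and Lemma~\ref{approx} give $|m^{(j)}_{\delta'}(o_1)^2-1|\le\half$ for all large $j$ and all $\delta'\le\delta$. Continuity in $\delta'$ forces $\mathrm{Re}\,m_\delta^{(j)}(o_1)>0$. Finally, $m_\delta^{(j)}(o_1)\to m_\delta(o_1)$ by Lemma~\ref{approx}, since the leading coefficient of $b$ at $o_1$ is $e^{ip_1(o_1)/2}$.
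\end{proof}

\section{The Szeg\"o Kernel in the $\sigma$-Formalism}\label{general}
We return to the surface $\Sigma$ of genus $g$. We now let $\gamma(\delta)$ denote the sum of the functions \eqref{gamma} over all seams. Constants $c$ are independent of $\delta$ and may change from line to line.

\subsection{Liouville Sewings}
\begin{lemma}\label{stable}
Suppose that the sewing is Liouville, and let $Y\subset X$ be compact. For all sufficiently small $\delta$, and all $y\in Y$, $a\in\mathbb C$ and $f\in aS_0(\cdot,y)+H$,
\[
\sup_{x\in Y}|f(x)-aS(x,y)|\le c\big(\gamma(\delta)^{\half}\|f\|_\delta+\gamma(\delta)|a|\big).
\]
The same holds for $\wt L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{local}, Proposition~\ref{multiplier} applies to each model sphere. We regard the functions $m_\delta$ as functions on the collars. Let $\eta$ be smooth and equal to $1$ near $\Gamma$, with support in the collars and disjoint from $Y$. Put
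\[
M=1+\eta(m_\delta-1),\qquad Y'=Y\cup\mathrm{supp}\,\bar\partial\eta,\qquad D=\sup_{Y'}|f-aS(\cdot,y)|.
\]
Then $Y'$ is compact in $X$ and $D$ is finite.

Let $x\in Y'$, $x\neq y$. Near a seam we have $\wt S(\cdot,x)=u(W)Jb\,dt^{\half}$, where $u$ is holomorphic and bounded uniformly in $x$. Hence $M\wt S(\cdot,x)=u(W)Jf^\circ dt^{\half}$ is of Hardy class there. By \eqref{W}, its $\pm$ components are $u(W)Jf^\circ_\pm$. Thus \eqref{compare} gives
\[
\|M\wt S(\cdot,x)\|_\delta\le c\gamma(\delta)^{\half}.
\]
Stokes' theorem gives
\begin{align*}
M(x)f(x)-aS(x,y)={}&\frac1{\tpi}\oint f\,M\wt S(\cdot,x)\\
&-\frac1{\tpi}\int_X(m_\delta-1)\,\bar\partial\eta\wedge f\wt S(\cdot,x).
\end{align*}
By \eqref{bound}, the first term is at most $c\gamma^{\half}\|f\|_\delta$ in modulus. The pole of $\wt S$ is integrable, so Proposition~\ref{multiplier} bounds the second term by $c\gamma(D+|a|)$. The same bound holds for $(M(x)-1)f(x)$. Therefore
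\[
D\le c\gamma^{\half}\|f\|_\delta+c\gamma(D+|a|),
\]
and the result follows from \eqref{gamma0}. The argument for $\wt L$ is identical.
\end{proof}

\begin{proposition}\label{sufficient}
If the sewing is Liouville, then $S_n-S=O(\gamma(n^{-\half}))$ uniformly on compact subsets of $X\times X$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{stable} for $\wt L$ to $v_y$, with $a=0$. By \eqref{energy},
\[
\|f_y\|_\delta^2=2\pi|v_y(y)|\le c\gamma(\delta)^{\half}\|f_y\|_\delta .
\]
Thus $\|f_y\|_\delta\le c\gamma(\delta)^{\half}$ uniformly for $y\in Y$. For $\delta=n^{-\half}$, Lemma~\ref{partial} gives the same estimate for $S_n(\cdot,y)$. Now apply Lemma~\ref{stable} to $S_n(\cdot,y)$, with $a=1$.
\end{proof}

\subsection{Necessity of the Liouville Condition}
\begin{proposition}\label{necessary}
If $f_y(x)\to S(x,y)$ as $\delta\to0$ for all $x\ne y$ in $X$, then the sewing is Liouville.
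\end{proposition}
\begin{proof}
Suppose that $\psi$ is a non-constant invariant holomorphic function on $X$ with $|\psi|\le1$. Let
\[
B_\delta(x,y)=-\frac1{4\pi^2}v_y(x)\wt v_y(x).
\]
By Proposition~\ref{partner}, this is the product of the reproducing kernels of $\wt H$ and $H$ for the norm $\|\cdot\|_\delta$. It is a positive semidefinite kernel and a holomorphic 1-form in $x$. Multiplication by $\psi$ commutes with $\Pi_\pm$, so it is a contraction for this norm. By the Schur product theorem,
\begin{equation}\label{pick}
\big(1-\psi(x)\overline{\psi(y)}\big)B_\delta(x,y)\quad\mbox{is positive semidefinite}.
\end{equation}
Since $\oint\psi f_y\wt f_y=\tpi\,\psi'(y)$, equations \eqref{bound} and \eqref{energy} give
\begin{equation}\label{lower}
4\pi^2B_\delta(y,y)^{\half}=\|f_y\|_\delta\|\wt f_y\|_\delta\ge2\pi|\psi'(y)| .
\end{equation}

We first show that $B_\delta$ is locally bounded, uniformly in $\delta$. Choose points $q_1,\ldots,q_g\in X$ and holomorphic 1-forms $\nu_i$ on $\Sigma$ with $\nu_i(q_j)=\delta_{ij}$. Let $Y\subset X$ be compact with non-empty interior, and choose a further point $q_0\in X\setminus Y$. Let $\mathcal W(x,z)$ be the differential of the third kind in $x$ which has residues $-1$ at $z$ and $1$ at $q_0$, and which vanishes at $q_1,\ldots,q_g$. As a function of $z$ it is meromorphic, with simple poles at $x$ and $q_i$ of residues $1$ and $-\nu_i(x)$. Thus every holomorphic 1-form $\omega$ of class $H^1$ on $X$ satisfies
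\begin{equation}\label{weier}
\omega(x)=\sum_{i=1}^g\omega(q_i)\nu_i(x)+\frac1{\tpi}\oint\mathcal W(x,\cdot)\,\omega .
\end{equation}

Take $\omega=f\wt f$, where $f\in H$ and $\wt f\in\wt H$ have $\|f\|_\delta,\|\wt f\|_\delta\le1$. By \eqref{bound}, the last term of \eqref{weier} is uniformly bounded on $Y$, both for $\omega$ and for $\psi\omega$. Hence $\sum_i\omega(q_i)(\psi-\psi(q_i))\nu_i$ is uniformly bounded on $Y$. The forms $(\psi-\psi(q_i))\nu_i$ are linearly independent on $X$, since a relation would express $\psi$ as a bounded meromorphic function on $\Sigma$. They are therefore independent on $Y$ once $Y$ is large enough. It follows that the $\omega(q_i)$ are uniformly bounded, and hence so is $\omega|_Y$. Taking the supremum over $f$ and $\wt f$ bounds $B_\delta(y,y)$ on $Y$, and so bounds $B_\delta$ on $Y\times Y$.

Next fix $y$ and consider the functionals $u\mapsto\oint uf_y\wt f_y$ on $C(\Gamma)$. By \eqref{bound} and the equality in \eqref{lower}, they are uniformly bounded. Suppose that $u$ is meromorphic on $\Sigma$ with only simple poles, all in $X\setminus\{y\}$. Then
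\[
\frac1{\tpi}\oint uf_y\wt f_y=u'(y)+\sum_{u(p)=\infty}\mathrm{Res}_p\,(uf_y\wt f_y).
\]
By hypothesis and \eqref{energy}, this tends to the sum of all residues of the meromorphic 1-form $uS(\cdot,y)\wt S(\cdot,y)$ on $\Sigma$, which is zero.

Such functions $u$ are dense in $C(\Gamma)$. Indeed, by Walsh's theorem \cite{W}, the Laurent polynomials in $w$ are dense in the continuous functions on each seam. By Runge's theorem \cite{Ro}, a function holomorphic near $\Gamma$ is a uniform limit on $\Gamma$ of meromorphic functions $u$ on $\Sigma$. Replacing $u$ by $u/(1-ru)$ for a generic small $r$ makes the poles simple and different from $y$.

Hence the functionals tend to zero on all of $C(\Gamma)$. By \eqref{conserve},
\[
\oint u\,v_y\wt v_y=\overline{\oint\bar u f_y\wt f_y}\longrightarrow0\qquad\mbox{for every }u\in C(\Gamma).
\]

By Montel's theorem, $B_\delta$ has a locally uniform limit $B$ along some sequence $\delta\to0$. Taking $u=\mathcal W(x,\cdot)$ and using \eqref{weier}, we see that every $B(\cdot,y)$ is a holomorphic 1-form on $\Sigma$. The Hilbert space with reproducing kernel $B$ is therefore a subspace of the finite dimensional space $H^0(\Sigma,\mathcal K)$. It is non-zero by \eqref{lower}, and it is preserved by multiplication by $\psi$ by \eqref{pick}. This operator has an eigenvector, so $\psi$ is constant. This is a contradiction.
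\end{proof}

Since convergence implies Abel summability, Propositions~\ref{sufficient} and \ref{necessary}, with \eqref{gamma0}, give the main result.

\begin{theorem}\label{main}
Let $\Sigma$ be a compact connected Riemann surface sewn from $\Sh$ by an absolutely continuous $\sigma$, as in Subsection~\ref{sewing}. Suppose that $L_\sigma$ has a Szeg\"o kernel $S$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] Every bounded holomorphic function on $X$ whose boundary values are $\sigma$-invariant almost everywhere is constant.
\item[(ii)] $S(x,y)=\sum_{n\ge0}\big((P\Pi_+)^nS_0(\cdot,y)\big)(x)$, locally uniformly on $X\times X$.
\item[(iii)] This series is Abel summable to $S(x,y)$ for all $x\ne y$ in $X$.
\end{enumerate}
When these hold, the error after $n$ terms is $O(\gamma(n^{-\half}))$ on compact sets. \hfill$\square$
\end{theorem}

\section{Examples}\label{examples}
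\subsection{The $\epsilon$- and $\rho$-Formalisms}
\begin{proposition}\label{analytic}
If $\sigma$ is analytic, then $\|R|_H\|<1$, and $S_n(\cdot,y)\to S(\cdot,y)$ geometrically in $\HH$.
\end{proposition}
\begin{proof}
For $f,f'\in H$, the integrand $(Uf)(t)\overline{f'(\bar t)}$ of $\langle Uf,f'\rangle$ is holomorphic in a strip below the real axis. Moving the contour into this strip bounds the inner product by the values of $f$ and $f'$ on a compact subset of $X$. Hence $PUP$ is compact by Montel's theorem.

On $H$ we have $R=\half(I+PUP)$ and $0\le R\le I$. A fixed vector of $R$ satisfies $Uf=f$, so it is a holomorphic section of $L_\sigma$ and vanishes. Thus $\|R|_H\|<1$. Since $S(\cdot,y)\in S_0(\cdot,y)+H$ is fixed by $U$, we have $S_n-S=R^n(S_0-S)$.
\end{proof}

This covers every non-zero sewing parameter in both domains of \cite{TZ1}. It includes the characteristics excluded there because a lower genus theta constant vanishes.

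To recover \eqref{TZ}, rescale the coordinates so that the sewing relation is $z_1z_2=1$. Take for $S^c$ the lower genus kernel of \cite{TZ1}, assuming that it exists. In the $\epsilon$-formalism the frames are $e_a=dz_a^{\half}$. In the $\rho$-formalism they are $z_1^{-\kappa}dz_1^{\half}$ and $z_2^{\kappa}dz_2^{\half}$, where $\kappa\in(-\half,\half)$ now denotes the twist parameter of \cite{TZ1}. In both cases
\[
U(c,d)=(\Xi d,\Xi c),\qquad\Xi=\begin{pmatrix}0&\xi I\\ \bar\xi I&0\end{pmatrix},\qquad h^*h=2\pi(I+F^*F),
\]
where $\xi\in U(1)$ is fixed by the branch of the square root and by the handle multiplier. Writing $S_n=S^c+hc_n$, we find
\[
c_{n+1}=c_n-\half(I+F^*F)^{-1}(I-\Xi F)^*\big((I-\Xi F)c_n-\Xi\bar h^T\big).
\]
The operator $I-\Xi F$ is invertible, because $F$ is compact and the kernel of $I-\Xi F$ corresponds to $H^0(L_\sigma)=0$. Hence $c_n\to(I-\Xi F)^{-1}\Xi\bar h^T$, which is \eqref{TZ}. The terms of our series involve $F^*$, so they are not individually holomorphic in the sewing parameter.

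\subsection{Sewing Two Tori}\label{tori}
The series \eqref{series} cannot be replaced by the Neumann series $\sum_n(F\Xi)^n$. Fix two tori and any $\epsilon\ne0$ in the sewing domain. In the flat coordinate of a torus, the kernel is
\[
\frac{\vartheta\left[{\alpha\atop\beta}\right](x-y)\;\vartheta_1'(0)}{\vartheta\left[{\alpha\atop\beta}\right](0)\;\vartheta_1(x-y)}\,dx^{\half}dy^{\half}.
\]
Let $(\alpha,\beta)\to(\half,\half)$ on both tori. Then $\vartheta\left[{\alpha\atop\beta}\right](0)F_{aa}$ tends in norm to a non-zero multiple of the projection onto the first coordinate. Hence the spectral radius of $F_{11}F_{22}$ tends to infinity, and the Neumann series diverges.

The limiting genus two characteristic is even, and even theta constants do not vanish on a smooth genus two surface. So all three Szeg\"o kernels exist for the nearby characteristics considered. Thus the convergence asserted in \cite[Proposition 3.5]{TZ1} fails on an open set of multipliers, whereas Proposition~\ref{analytic} applies there.

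\subsection{Rough Seams}
A compact set has \emph{zero analytic capacity} if it is removable for bounded holomorphic functions. For a subset of a line this means zero length. A set of Hausdorff dimension greater than one carries a positive measure whose Cauchy transform is continuous. See \cite{To} for these facts.

\begin{corollary}\label{capacity}
Suppose that $\Gamma$ is locally rectifiable outside a closed set $E\subset\Gamma$ which has harmonic measure zero from both sides. Then $\sigma$ is absolutely continuous, and the series \eqref{series} converges to $S$ if and only if $E$ has zero analytic capacity. If $\Gamma$ is rectifiable, the error is $O(n^{-\half})$.
\end{corollary}
\begin{proof}
By the F. and M. Riesz theorem, $dw$ is locally of class $H^1$ along $\Gamma\setminus E$, and there the null sets of either side are the sets of zero length \cite{Du}. Since $E$ is null from both sides, $\sigma$ preserves null sets.

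Let $\psi$ be bounded, holomorphic and invariant. The primitives of $\psi\,dw$ on the two sides of a rectifiable arc are continuous and differ by a constant along it. By Painlev\'e's theorem, $\psi$ extends holomorphically to $\Sigma\setminus E$. Thus the sewing is Liouville if $E$ is removable. Otherwise some model sphere carries a non-constant bounded function holomorphic off $E$. This function is invariant, so the sewing is not Liouville by Lemma~\ref{local}. Now apply Theorem~\ref{main}.

For a rectifiable seam and $\psi$ as in \eqref{gamma}, we have $2\pi|\frac{d\psi}{d\zeta}(o_2)|=|\oint\psi\,dw|\le\delta\,\mathrm{length}(w(C))$. Hence $\gamma(\delta)=O(\delta)$.
\end{proof}

Both alternatives occur for seams of infinite length. Let $E\subset[0,1]$ be a Cantor set such that every interval of length $r\le1$ contains a point at distance at least $cr^{3/2}$ from $E$. The middle thirds set is an example of zero length. Removing middle intervals of length $\frac1{10}2^{-3n/2}$ at stage $n$ gives an example of positive length. Let $d(x)=\mathrm{dist}(x,E)$. Take the graph of $d^{\half}\sin(1/d)$ over $[-1,2]$, close it to a Jordan curve by a polygonal arc, and place it in a coordinate disk of any compact surface.

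This curve has infinite length and is locally rectifiable off $E$. Cover $E$ by $O(1/r)$ intervals of length at most $r$ with endpoints in $E$. Within distance $r$ on either side of each interval, the graph reaches both heights $\pm c'r^{3/4}$. From either complementary domain, the part of $E$ in such an interval can therefore be reached only through a channel of width at most $3r$ and length $c'r^{3/4}$. Its harmonic measure is $O(\exp(-c''r^{-1/4}))$. Summing and letting $r\to0$ shows that $E$ has harmonic measure zero. For these seams, the series converges to $S$ exactly when $E$ has zero length.

Finally, a seam of Hausdorff dimension greater than one is never Liouville. A continuous Cauchy transform is a non-constant invariant function on its model sphere, and Lemma~\ref{local} applies. Bishop \cite{B} constructed Jordan curves of dimension greater than one whose two harmonic measures are comparable, so that $\sigma$ is bi-Lipschitz. By Theorem~\ref{main}, the sewing series for these bi-Lipschitz maps is not even Abel summable to the Szeg\"o kernel.

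\end{document}
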